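\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cp}{\mathbb{C}P^2}
\newcommand{\mubar}{\overline{\mu}}
\newcommand{\PZ}{\mathcal{P}_0}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lk}{\ell k}

\title{Positivity of links up to local knotting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A link in $S^3$ is $0$-positive if it bounds disjoint nullhomologous disks in a smooth, simply-connected, positive-definite $4$-manifold. Cochran and Tweedy characterized the links for which this manifold can be a standard punctured $\#_b\cp$. We characterize all $0$-positive links up to local knotting, both by geometric moves and by a homotopy-theoretic condition. In particular, up to local knotting, one gets the same links from standard smooth structures, from exotic ones, and from locally flat disks. We determine exactly which values the first non-vanishing Milnor's invariants of a $0$-positive link can take: they are sums of squares of Lie polynomials. When these polynomials generate the free Lie ring in their degree, we show that there is no further obstruction up to local knotting. Finally, we determine all possible lowest terms of the Conway polynomial, for every number of components and every second Betti number. This proves a conjecture of Cochran and Tweedy.
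\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Definite $4$-manifolds provide a way to compare $3$-manifolds, and also the knots and links from which $3$-manifolds are built by surgery. Cochran and Gompf \cite{CG} used them to define an inequality between knots, which Cochran, Harvey and Horn \cite{CHH} refined to a filtration of the concordance group. The case of links was taken up by Cha and Powell \cite{CP} and by Cochran and Tweedy \cite{CT}. One writes $L\geq_0L'$ if the two links cobound disjoint nullhomologous annuli in a smooth, simply-connected, positive-definite $4$-manifold. The links that are $\geq_0$ the unlink are called $0$-\textbf{positive} and form the set $\PZ$. To separate linking from knotting, Cochran and Tweedy asked which links are $\geq_0$ a totally split link. These are the links that become $0$-positive when suitable local knots are tied in their components.

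Let $P_b$ and $P_b^\circ$ denote the standard smooth $\#_b\cp$ with one and with two open balls removed. Theorem 5.7 of \cite{CT} describes the links that are slice in $P_b$: up to concordance, they come from ribbon links by adding generalized positive crossings. It is not known whether this accounts for all of $\PZ$. A link that it misses would detect an exotic $\#_b\cp$, and this possibility has been pursued for knots \cite{MP,Br}. We show that, up to local knotting, nothing is missed. We also reduce the question of Cochran and Tweedy to homotopy theory.

\begin{restate}{Theorem \ref{thm:char}}
For a link $L\subset S^3$ the following are equivalent:
\begin{enumerate}
\item $L$ is $\geq_0$ a totally split link.
\item $L$ is topologically concordant to a totally split link in some $P_b^\circ$.
\item $L$ has a positive marking.
\item $L$ is smoothly concordant to a totally split link in some $P_b^\circ$.
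\item $L$ is concordant to a link obtained from a ribbon link by adding generalized positive crossings and then tying local knots.
\end{enumerate}
\end{restate}

A marking is a map from $S^3$ to a simply-connected complex, of the kind used to define Orr's link invariants \cite{Orr}. It is positive if it is a sum of negative Hopf maps into spheres that generate $\pi_2$ (Definition \ref{def:marking}).

Cochran and Tweedy suggested that their question might be answered by Milnor's invariants. For a link that is $\geq_0$ a totally split link, they showed that $\mubar(ij)$ and $\mubar(ijk)$ vanish (the latter is due to Otto \cite{Ot}), and they found the sign of the first non-zero invariant $\mubar(1122\cdots2)$ of even length. They also found that $\mubar(1234)$ can have either sign, and left the general rule open. The rule is as follows. Put $\mu_n(L)=\sum\mubar_L(i_1\cdots i_n)X_{i_1}\cdots X_{i_n}$, where the $X_i$ do not commute. Let $N$ send a monomial to the sum of its cyclic rotations, and let $\Lie_q$ be the integer span of the iterated commutators of $q\geq2$ variables.

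\begin{restate}{Theorem \ref{thm:milnor} (unweighted case)}
Suppose that $L$ is concordant to a totally split link in a simply-connected positive-definite manifold with $b_2=b$. Then the first non-vanishing Milnor's invariants of $L$, if there are any, have even length $2q$, and
$$\mu_{2q}(L)=-\tfrac12N(J_1^2+\cdots+J_b^2)\quad\text{for some }J_1,\dots,J_b\in\Lie_q.$$
Conversely, every choice of $J_1,\dots,J_b$, not all zero, is realized by a link that is slice in $P_b$.
\end{restate}

It follows that a link which is both $0$-positive and $0$-negative has no non-zero Milnor's invariants (Corollary \ref{cor:bipolar}). Together, the two theorems give a sufficient condition that differs from the necessary one only by a non-degeneracy hypothesis.

\begin{restate}{Theorem \ref{thm:converse}}
Suppose that the Milnor's invariants of $L$ of length less than $2q$ vanish, where $q\geq2$, and that $\mu_{2q}(L)=-\frac12N(J_1^2+\cdots+J_b^2)$, where $J_1,\dots,J_b$ generate $\Lie_q$. Then $L$ is $\geq_0$ a totally split link.
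\end{restate}

For instance, every $2$-component link with linking number zero and negative Sato-Levine invariant is $\geq_0$ a split link. This was known when each component has a genus one Seifert surface missing the other \cite[Proposition 4.5]{CT}.

Lastly, write the Conway polynomial of an $m$-component link as $z^{m-1}(a_kz^{2k}+\cdots)$, where $a_k$ is the first non-zero coefficient. Theorem 6.1 of \cite{CT} says that $(-1)^ka_k<0$ if $m=2$ and the link is slice in $P_1$. Conjecture 6.3 of \cite{CT} predicts that, throughout $\PZ$, the sign of $a_k$ depends only on $k$ and $m$. We prove the conjecture, in the form $(-1)^{k+m}a_k<0$, as part of a complete determination of the lowest term.

\begin{restate}{Theorem \ref{thm:conway}}
Let $m\geq2$, $b\geq0$, $k\geq0$ and $a\neq0$ be integers. The following are equivalent:
\begin{enumerate}
\item $az^{m-1+2k}$ is the lowest term of $\nabla_L$ for an $m$-component link $L$ that is concordant to a totally split link in a simply-connected positive-definite manifold with $b_2=b$.
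\item $k\geq m-1$, and $(-1)^{k+m-1}a=\det(B^tB)$ for some $b\times(m-1)$ integer matrix $B$.
\item $az^{m-1+2k}$ is the lowest term of $\nabla_L$ for an $m$-component link $L$ that is slice in $P_b$.
\end{enumerate}
\end{restate}

Two questions are not settled here. Theorem \ref{thm:char} says nothing about knots, so it does not decide whether every $0$-positive link is slice in some $P_b$. And we do not decide whether Milnor's invariants are the only obstruction when the $J_a$ fail to generate $\Lie_q$, or when all of the invariants vanish.

Other work on sliceness in definite manifolds, such as \cite{CP,KMRS}, concerns knots or topologically slice links, for which Milnor's invariants give no information. Closer to Theorem \ref{thm:milnor} is the work of Conant, Schneiderman and Teichner \cite{CST}, in which a twisted Whitney disk contributes a term of the shape $\pm\frac12N(J^2)$ to Milnor's invariants. The passage from $q$ to $2q$ also appears in the work of Igusa and Orr \cite{IO} and of Otto \cite{Ot}. What definiteness adds is that the squares have one sign and can never cancel.

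\section{Link inequalities and local knots}\label{sec:prelim}

Links are ordered and oriented, and have $m$ components. Manifolds are compact, oriented and smooth unless we say otherwise. We write $F$ for the free group on $x_1,\dots,x_m$, we put $[u,v]=uvu^{-1}v^{-1}$, and $G_q$ is the $q$th term of the lower central series of a group $G$. Results of \cite{CT} are numbered as in the March 2013 arXiv version.

\begin{df}
Let $V$ be a $4$-manifold. If $\partial V=S^3$, then $L$ is \textbf{slice in $V$} if its components bound disjoint properly embedded disks, each trivial in $H_2(V,\partial V)$. If $\partial V=S^3\sqcup-S^3$, then $L$ is \textbf{concordant to $L'$ in $V$} if corresponding components cobound disjoint properly embedded annuli, each trivial in $H_2(V,\partial V)$. If the annuli are only locally flat, we say \textbf{topologically concordant}. A link is \textbf{totally split} if its components lie in disjoint balls.
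\end{df}

In both cases we identify $H_2(V,\partial V)$ with $H_2(V)$. If $V$ is simply-connected and positive-definite, then $H_2(V)$ has an orthonormal basis $e_1,\dots,e_b$ by Donaldson's theorem \cite{Do}, and $V$ is homeomorphic to $P_b$ or $P_b^\circ$ by Freedman's \cite{FQ}. If $\partial V=S^3$ and $S,S'$ are disjoint rational relative $2$-cycles, then capping off $V$ with a ball shows that
\begin{equation}\label{eq:lk}
\lk(\partial S,\partial S')=-[S]\cdot[S'].
\end{equation}

To \textbf{add a generalized positive crossing} is to perform $(+1)$-surgery on an unknot that has linking number zero with every component. For $b\geq1$, a link is slice in $P_b$ if and only if it is concordant to a link obtained from a ribbon link by $b$ such moves \cite[Theorem 5.7]{CT}.

\begin{lem}\label{lem:local}
Concordance in $V$ is preserved when the same local knots are tied in both links. If $L$ is concordant in $V$ to a totally split link $L'$, then some link obtained from $L$ by tying local knots is slice in $V\cup B^4$.
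\end{lem}

\begin{proof}
An arc that runs across one of the annuli has a neighborhood pair $(B^3,B^1)\times I$. Replacing $B^1$ by a knotted arc ties the same knot at both ends and does not change the homology class. For the second statement, tie the concordance inverse of $L'_i$ in the $i$th annulus. This turns $L'$ into a link that is slice in $B^4$.
\end{proof}

Local knots change neither Milnor's invariants \cite{Mi} nor the lowest term of the Conway polynomial. So for these invariants it is enough to study disks.

\begin{lem}\label{lem:exterior}
Let $L$ be slice in a simply-connected manifold $V$, and let $W$ be the exterior of the disks. Then the linking numbers of $L$ vanish and $M=\partial W$ is the zero-framed surgery on $L$. The maps $H_1(M)\to H_1(W)$ and $H_2(W)\to H_2(V)$ are isomorphisms, and $H_2(M)\to H_2(W)$ is zero.
\end{lem}

\begin{proof}
The first assertion is \eqref{eq:lk}, applied to the disks and their push-offs. The group $H_j(V,W)$ is $\Z^m$ for $j=2$ and zero otherwise. The map $H_2(V)\to H_2(V,W)$ records intersection numbers with the disks, so it is zero. This gives the two isomorphisms. Finally, $H_2(M)$ maps into the radical of the intersection form, which is zero.
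\end{proof}

All of our examples come from one construction.

\begin{df}\label{def:model}
Let $w=(w_1,\dots,w_b)$, with $w_a\in[F,F]$. Identify $F$ with the group of the trivial string link, and choose disjoint curves $\gamma_a$ in its complement representing the $w_a$. After changing crossings among the $\gamma_a$, we may assume that they form an unlink. Let $\ell(w)$ be the string link produced by $(+1)$-surgery on all of them, and let $L(w)\subset S^3$ be its closure.
\end{df}

Attaching $(+1)$-framed handles to $B^4$ along the $\gamma_a$ gives $P_b$. The standard disks for the trivial link show that $L(w)$ is slice in $P_b$, and their exterior $W$ is $\natural_m(S^1\times B^3)$ with the handles attached. An expression $w_a=\prod_j[u_j,v_j]$ gives a map of a closed surface into $W$ that runs once over the $a$th handle. It represents $\pm e_a$ and sends the standard generators of the surface group to the $u_j$ and $v_j$.

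\section{Milnor's invariants as sums of squares}\label{sec:milnor}

We first recall the definition \cite{Mi,HL}. Let $E$ be the exterior of $L$, let $\pi=\pi_1(E)$, and choose based meridians $x_i$. For each $n$ there are words $\lambda_j\in F$, representing the longitudes modulo $\pi_n$, such that
\begin{equation}\label{eq:pres}
\pi/\pi_n=\langle x_1,\dots,x_m\mid[x_1,\lambda_1],\dots,[x_m,\lambda_m],F_n\rangle.
\end{equation}
For $I=i_1\cdots i_s$ with $0<s<n$, the invariant $\mubar_L(Ij)$ is the coefficient of $X_I=X_{i_1}\cdots X_{i_s}$ in the image of $\lambda_j$ under the Magnus expansion $x_i\mapsto1+X_i$. When the invariants of all proper subsequences vanish, it is a well-defined integer and is unchanged by cyclic permutation of the indices.

It costs nothing to allow weights. Fix positive integers $d_1,\dots,d_m$, and give $I$ and $X_I$ the \textbf{weight} $|I|=d_{i_1}+\cdots+d_{i_s}$. Weight is length when every $d_i$ is $1$. If the invariants of $L$ of weight less than $n$ vanish, put
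$$\mu_n(L)=\sum_{|I|=n}\mubar_L(I)X_I\in\Z\langle X_1,\dots,X_m\rangle.$$
Let $N$ be the linear map that sends a monomial of length $s$ to the sum of its $s$ cyclic rotations. It satisfies $N(uv)=N(vu)$. Let $\Lie_q$ be the integer span of the iterated Lie brackets of the $X_i$ that have weight $q$ and at least two entries.

\begin{thm}\label{thm:milnor}
Suppose that $L$ is concordant to a totally split link in a simply-connected positive-definite manifold with $b_2=b$, and that its Milnor's invariants of weight less than $n$ vanish. If $n$ is odd, then $\mu_n(L)=0$. If $n=2q$, then
\begin{equation}\label{eq:sos}
\mu_{2q}(L)=-\tfrac12N(J_1^2+\cdots+J_b^2)
\end{equation}
for some $J_1,\dots,J_b\in\Lie_q$. Conversely, given $J_1,\dots,J_b\in\Lie_q$, there is a link that is slice in $P_b$, has vanishing invariants of weight less than $2q$, and satisfies \eqref{eq:sos}.
\end{thm}

The following observation drives the proof. It also shows that \eqref{eq:sos} is non-zero unless every $J_a$ is zero.

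\begin{lem}\label{lem:trace}
If $J_1,\dots,J_b$ are real Lie polynomials and $N(\sum J_a^2)=0$, then every $J_a$ is zero.
\end{lem}

\begin{proof}
Since $N$ preserves length, we may pass to the shortest terms and assume that all the $J_a$ are homogeneous of length $s$. Substitute skew-Hermitian matrices $Z_i$ for the $X_i$. Each $J_a(Z)$ is skew-Hermitian, so taking the trace gives $0=-2s\sum_a\|J_a(Z)\|^2$. Thus $J_a$ vanishes on skew-Hermitian matrices of every size, and by complexification it vanishes on all complex matrices. Now let $Z_i$ be left multiplication by $X_i$ on the free algebra truncated above length $s$. Then $J_a=J_a(Z)\cdot1=0$.
\end{proof}

\begin{cor}\label{cor:bipolar}
If $L'\geq_0L\geq_0L''$ with $L'$ and $L''$ totally split, then all Milnor's invariants of $L$ vanish.
\end{cor}

\begin{proof}
Theorem \ref{thm:milnor} applies both to $L$ and to its reversed mirror image $-L$. Suppose that the first non-vanishing invariants have length $2q$. Then $\mu_{2q}(L)+\mu_{2q}(-L)=0$. By \eqref{eq:sos} and Lemma \ref{lem:trace} both terms are zero, a contradiction.
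\end{proof}

\begin{ex}
In length four, \eqref{eq:sos} says that there are vectors $v_{ij}=-v_{ji}\in\Z^b$ with
$$\mubar_L(ijkl)=-v_{ij}\cdot v_{kl}-v_{jk}\cdot v_{li}.$$
So $\mubar_L(iijj)=|v_{ij}|^2\geq0$, while $\mubar_L(1234)$ may have either sign, as found in \cite{CT}. We also get inequalities such as $\mubar_L(1123)^2\leq\mubar_L(1122)\,\mubar_L(1133)$. If every $\mubar_L(iijj)$ vanishes, then so does every invariant of length at most five.
\end{ex}

\begin{ex}
Let $m=2$. Invariants in which the index $1$ occurs at most once vanish, because the linking number is zero. Suppose that the shortest non-zero invariant with exactly two $1$'s has $l$ indices equal to $2$, and take $d_2=1$ and $d_1>l$. The theorem shows that $l=2k$ and that $J_a=c_a(\operatorname{ad}X_2)^kX_1$ for some integers $c_a$. Hence $(-1)^k\mubar_L(112\cdots2)=-\sum c_a^2<0$. This is the condition of \cite[Corollary 4.7]{CT} on Cochran's invariant $\beta^k$.
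\end{ex}

We prove Theorem \ref{thm:milnor} by a Chern--Simons calculation with a formal connection, in the manner of Chen \cite{Ch}. For the next two lemmas, assume that $L$ is slice in a simply-connected positive-definite $V$ and that its invariants of weight less than $n$ vanish. Let $W$ and $M$ be as in Lemma \ref{lem:exterior}.

We compute in $\R\langle X_1,\dots,X_m\rangle$ modulo terms of weight greater than $n$. Let $\g$ be the Lie subalgebra generated by the $X_i$. A subscript $q$ on $\g$ or on a form denotes its part of weight $q$. Let $\varepsilon$ be the homomorphism on $F$ with $\varepsilon(x_i)=e^{X_i}$. For any $w\in F$, the non-constant terms of lowest weight in $\varepsilon(w)$ and in the Magnus expansion of $w$ agree. So $\Lambda_j=\log\varepsilon(\lambda_j)$ has weight at least $n-d_j$, and
\begin{equation}\label{eq:long}
\Lambda_jX_j=\sum_{|Ij|=n}\mubar_L(Ij)X_IX_j.
\end{equation}
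In particular $X_j$ and $\Lambda_j$ commute modulo $\g_n$. By \eqref{eq:pres}, $\varepsilon$ induces a representation of $\pi$ in the nilpotent Lie group $\exp(\g/\g_n)$.

Let $\theta,\varphi\in\R/\Z$ be the meridional and longitudinal coordinates on the $j$th boundary torus of $E$. The Lie group is contractible. So there is a smooth equivariant map $g$ into it from the universal cover of $E$, equal to $1$ at the base point and to $\exp(\theta X_j+\varphi\Lambda_j)$ near the preferred lift of the $j$th torus. The form $A=g^{-1}dg$ descends to a flat connection on $E$ with holonomy $e^{X_i}$ around $x_i$. Extend it over the $j$th surgery solid torus of $M$ by
$$A=X_j\,d\theta+h(s)\Lambda_j\,d\varphi.$$
Here $(s,\varphi)$ are polar coordinates on the meridian disk, $h=0$ near $s=0$, and $h=1$ near $s=1$. Since $s$ increases towards $E$, the form $ds\wedge d\theta\wedge d\varphi$ gives the orientation of $M$.

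Regard $A$ as a $\g$-valued form on $M$ by taking its part of weight $n$ to be zero. An \textbf{extension} is any $\g$-valued $1$-form on $W$ that pulls back to this form on $M$. We denote it by $A$ as well, and write $\Omega=dA+A\wedge A$ for its curvature. On $M$, modulo weight $n$, we have
\begin{equation}\label{eq:curv}
\Omega\equiv0\ \text{ on }E,\qquad\Omega\equiv h'(s)\Lambda_j\,ds\wedge d\varphi\ \text{ on the $j$th solid torus.}
\end{equation}

\begin{lem}\label{lem:CS}
For every extension, $\int_WN(\Omega\wedge\Omega)=-2\mu_n(L)$.
\end{lem}

\begin{proof}
Let $D$ be the derivation that multiplies each monomial by its weight. We have
$$D\Omega=d(DA)+DA\wedge A+A\wedge DA,\qquad d\Omega=\Omega\wedge A-A\wedge\Omega.$$
Since $N(uv)=N(vu)$, these identities give
$$d\,N(DA\wedge\Omega)=N(D\Omega\wedge\Omega)=\tfrac12DN(\Omega\wedge\Omega).$$
Terms of weight $n$ in $\Omega$ do not contribute to $DA\wedge\Omega$. So Stokes' theorem and \eqref{eq:curv} give
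$$\tfrac12D\int_WN(\Omega\wedge\Omega)=\sum_jd_jN(X_j\Lambda_j)\int h'(s)\,d\theta\wedge ds\wedge d\varphi=-\sum_jd_jN(\Lambda_jX_j).$$
By \eqref{eq:long} and cyclic symmetry, the coefficient of a monomial $X_I$ of weight $n$ on the right is $-(d_{i_1}+\cdots+d_{i_s})\mubar_L(I)$. Thus the right side is $-D\mu_n(L)$. The lemma follows because $D$ is injective in positive weights.
\end{proof}

\begin{lem}\label{lem:periods}
Suppose that an extension has curvature of weight at least $q$, where $1\leq q<n$.
\begin{enumerate}
\item $\Omega_q$ is closed and pulls back to zero on $M$.
\item Let $e\in H_2(W)$ be represented by a map of a closed connected surface. Let $u_j,v_j\in F$ be words in the meridians that represent the images of its standard generators modulo $\pi_1(W)_q$. Then, modulo terms of weight greater than $q$,
$$\varepsilon\Big(\prod_j[u_j,v_j]\Big)\equiv1+\int_e\Omega_q.$$
\item $\int_e\Omega_q\in\Lie_q$ for every $e\in H_2(W)$.
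\end{enumerate}
\end{lem}

\begin{proof}
(1) The formula for $d\Omega$ shows that $d\Omega_q=0$. Take a Seifert surface for $L_j$ in $E$ and cap it off in $M$. The result is nullhomologous in $W$ by Lemma \ref{lem:exterior}, so the integral of $\Omega_q$ over it is zero. By \eqref{eq:curv} this integral is the weight $q$ part of $\Lambda_j$. Using \eqref{eq:curv} again, $\Omega_q$ vanishes on $M$.

(2) Work modulo terms of weight greater than $q$, so that $\g_q$ is central. Cut the surface open to a polygon, and on it write $\Omega_q=d\alpha$ with $\alpha$ valued in $\g_q$. Then $A-\alpha$ is flat, so the holonomy of $A$ around the polygon is $1+\oint\alpha=1+\int_e\Omega_q$. This holonomy is also the product of the commutators of the holonomies along the standard generators. Those commutators depend only on the holonomies modulo $\g_q$. Modulo $\g_q$ the connection is flat, and its holonomy is a homomorphism that kills $\pi_1(W)_q$ and sends $x_i$ to $e^{X_i}$. This proves (2).

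(3) The meridians generate $H_1(W)$, so they generate every nilpotent quotient of $\pi_1(W)$. Hence words as in (2) exist. It follows that $\int_e\Omega_q$ is the weight $q$ part of the Magnus expansion of an element of $[F,F]$. It is therefore a Lie polynomial with integer coefficients and no linear term. Such a polynomial lies in $\Lie_q$, because the free Lie ring is a direct summand of $\Z\langle X_1,\dots,X_m\rangle$ \cite{Re}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:milnor}]
By Lemma \ref{lem:local} we may assume that $L$ is slice in $V$, as above. Let $e_1,\dots,e_b$ be an orthonormal basis of $H_2(W)$, and let $e_a^*\in H^2(W,M)$ be the Poincar\'e duals. Suppose that an extension has curvature of weight at least $q$, where $2\leq2q\leq n$. Put $J_a=\int_{e_a}\Omega_q\in\Lie_q$. By Lemma \ref{lem:periods}, $\Omega_q$ represents the relative class $\sum_ae_a^*\otimes J_a$. So
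\begin{equation}\label{eq:lowest}
\text{the weight $2q$ part of }\int_WN(\Omega\wedge\Omega)\ \text{ is }\ N\Big(\sum_aJ_a^2\Big).
\end{equation}

If $2q<n$, this is zero by Lemma \ref{lem:CS}, and then every $J_a$ is zero by Lemma \ref{lem:trace}. Thus $\Omega_q=d\alpha$ for a $\g_q$-valued form $\alpha$ that pulls back to zero on $M$. Now $A-\alpha$ is an extension with curvature of weight at least $q+1$. Starting from any extension and $q=1$, we arrive at an extension with curvature of weight at least $n/2$. If $n$ is odd, then $\Omega\wedge\Omega=0$, so $\mu_n(L)=0$ by Lemma \ref{lem:CS}. If $n=2q$, then \eqref{eq:lowest} and Lemma \ref{lem:CS} give \eqref{eq:sos}.

Conversely, let $J_1,\dots,J_b\in\Lie_q$. Replacing brackets by commutators and sums by products gives $w_a\in[F,F]$ with $\varepsilon(w_a)=1+J_a+(\text{higher weight})$. The link $L(w)$ is slice in $P_b$. Assume inductively that its invariants of weight less than $n$ vanish, where $n\leq2q$. If $n$ is odd, then $\mu_n(L(w))=0$. If $n=2p$, apply Lemma \ref{lem:periods}(2) to the surfaces described after Definition \ref{def:model}. It shows that $\int_{e_a}\Omega_p$ is, up to sign, the weight $p$ part of $\varepsilon(w_a)$. This part is zero for $p<q$ and is $J_a$ for $p=q$, which completes the proof.
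\end{proof}

\section{A characterization of links that are $\geq_0$ a totally split link}\label{sec:char}

Let $G$ be a finitely presented group with elements $x_1,\dots,x_m$ that normally generate $G$ and form a basis of $H_1(G)\cong\Z^m$. Let $BG$ be a $K(G,1)$ complex containing a wedge of circles that represent the $x_i$. Form $K_G$ by attaching a disk along each of these circles. Then $K_G$ is simply-connected and $\pi_2(K_G)=H_2(K_G)=H_2(G)$.

\begin{df}\label{def:marking}
A \textbf{marking} of $L$ consists of such a group $G$ and a map $f\colon S^3\to K_G$ with two properties: $f$ sends the exterior of $L$ into $BG$, and on the zero-framed neighborhood $L_i\times D^2$ it is the projection onto the $i$th disk. The marking is \textbf{positive} if, for some $b$, it extends to a map $P_b\to K_G$ that is onto on $H_2$.
\end{df}

Let $\eta\colon S^3\to S^2$ be the Hopf map whose fibers have linking number $-1$. The manifold $P_b$ is homotopy equivalent to a wedge of $b$ spheres, and its boundary is the sum of one copy of $\eta$ in each sphere. So a marking is positive exactly when
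$$[f]=v_1\circ\eta+\cdots+v_b\circ\eta\in\pi_3(K_G)$$
for some generating set $v_1,\dots,v_b$ of $\pi_2(K_G)$, with repetitions allowed. When $G=F/F_q$, the class $[f]$ is Orr's invariant $\theta_q$ \cite{Orr}. Levine \cite{Le1} uses the same construction with the algebraic closure of $F$.

\begin{thm}\label{thm:char}
For a link $L\subset S^3$ the following are equivalent:
\begin{enumerate}
\item $L$ is $\geq_0$ a totally split link.
\item $L$ is topologically concordant to a totally split link in some $P_b^\circ$.
\item $L$ has a positive marking.
\item $L$ is smoothly concordant to a totally split link in some $P_b^\circ$.
\item $L$ is concordant to a link obtained from a ribbon link by adding generalized positive crossings and then tying local knots.
\end{enumerate}
\end{thm}

The integer $b$ and the totally split link may change from one condition to another. With Lemma \ref{lem:local}, the theorem gives:

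\begin{cor}
If $L$ is $0$-positive, or if $L$ is topologically slice, then some link obtained from $L$ by tying local knots is smoothly slice in a standard punctured $\#_b\cp$.
\end{cor}

In the second case the local knots are needed, since a topologically slice knot with $\tau<0$ is not $0$-positive \cite{CHH}.

The main step is (3) $\Rightarrow$ (4). Transversality will give surfaces of the following kind. We first improve the fundamental group of their exterior, and then concentrate their genus in balls.

\begin{df}\label{def:system}
A \textbf{$G$-system} for $L$ in $P_b$ consists of disjoint, oriented, nullhomologous, possibly disconnected surfaces $S_i\subset P_b$ with $\partial S_i=L_i$, and a homomorphism $\phi\colon\pi_1(W)\to G$, where $W$ is the exterior of the surfaces. We require:
\begin{itemize}
\item[(a)] For each component of $S_i$, the map $\phi$ sends its oriented meridian to a conjugate of $x_i$, and sends the fundamental group of its normal circle bundle into the cyclic group generated by that conjugate.
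\item[(b)] The induced map $H_2(W)\to H_2(G)$ is onto.
\end{itemize}
\end{df}

The use of a central extension in the next proof follows an idea from the study of knotted surface groups; compare Simon \cite{Si}.

\begin{lem}\label{lem:tube}
If $L$ has a $G$-system in $P_b$, then it has one in which every $S_i$ is connected and $\phi$ is an isomorphism.
\end{lem}

\begin{proof}
Write $\pi=\pi_1(W)$. We use two moves. A \emph{birth} adds a small unknotted sphere to $S_i$. It replaces $\pi$ by $\pi*\Z$, and we may send the new meridian to any conjugate of $x_i$.

For the second move, let $\alpha$ be an arc in $W$ with its ends on the circle bundle of $S_i$. Let $y$ and $y'$ be the oriented fibers at its ends, and suppose that $\phi(y)=\phi(\alpha y'\alpha^{-1})$. \emph{Tubing} along $\alpha$ replaces two small disks of $S_i$ by an annulus around the arc, compatibly with the orientation. In a ball around the arc, the complement of the two disks has free fundamental group on $y$ and $\alpha y'\alpha^{-1}$, carried by the boundary of the ball. The complement of the annulus has group $\Z$. So tubing adds exactly the relation $y=\alpha y'\alpha^{-1}$ to $\pi$ (see \cite{Bo}), and $\phi$ descends to the new group. A path along the circle bundle of the annulus is homotopic in the complement to $\alpha$ times a power of $y$. Hence (a) is preserved in the two cases that we use:
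\begin{itemize}
\item $\alpha$ joins different components of $S_i$;
\item $\alpha$ is a small perturbation of a loop that $\phi$ kills.
\end{itemize}
Neither move changes the homology class of $S_i$. Both preserve (b), since a $2$-cycle in $W$ can be pushed off a neighborhood of a point or an arc.

The group $G$ is generated by finitely many conjugates of the $x_i$. So after finitely many births $\phi$ is onto. Then any two components of $S_i$ are joined by an arc along which we may tube. Thus we can make every $S_i$ connected.

Since $\pi$ is finitely generated and $G$ is finitely presented, $\ker\phi$ is the normal closure of finitely many elements $k_j$. Since $P_b$ is simply-connected, $\pi$ is generated by finitely many elements $\beta_ly_l\beta_l^{-1}$, where $y_l$ is a fiber and $\beta_l$ is a path to it from the base point. For each pair $(j,l)$, tube along a perturbation of $\beta_l^{-1}k_j\beta_l$. This adds the relation that $k_j$ commutes with $\beta_ly_l\beta_l^{-1}$. Afterwards the kernel $C$ of $\phi$ is central in the new group $\pi$. The five-term exact sequence \cite{St} then reads
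$$H_2(\pi)\to H_2(G)\to C\to H_1(\pi)\to H_1(G).$$
The first map is onto by (b). The last is injective, because $H_1(\pi)$ is generated by $m$ meridians and these map to a basis. So $C$ is trivial.
\end{proof}

The next lemma is a four-dimensional form of the band-passing argument in \cite[Proposition 3.3]{CT}.

\begin{lem}\label{lem:cap}
Suppose that $L$ has a $G$-system in $P_b$ in which every $S_i$ is connected and $\phi$ is injective. Then $L$ is concordant to a totally split link in $P_c^\circ$ for some $c\geq b$.
\end{lem}

\begin{proof}
Let $S_i'$ be $S_i$ minus an open collar of its boundary, and view it as a disk with bands. Its normal disk bundle $S_i'\times D^2$ is a $4$-ball with one $1$-handle for each band. For each band, choose a simple closed curve in $S_i'$ that runs once over that band and misses the others. Lift the curve to $S_i'\times S^1\subset\partial W$. By (a) we can wind the lift around the fiber so that $\phi$ kills it, and it is then nullhomotopic in $W$. By general position the lifts are disjoint, and they bound immersed disks in $W$ whose only intersections and self-intersections are transverse double points in the interior.

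Near a double point, choose coordinates in $\mathbb{C}^2$ in which the two sheets are the axes. We do not need to respect orientations of the sheets. So, after conjugating one coordinate if necessary, the complex orientation is opposite to that of $W$. The complex blow-up at the origin separates the sheets, and it adds a summand $\cp$ with respect to the orientation of $W$. Do this at every double point. The ambient manifold becomes $P_c$, the $S_i$ remain nullhomologous, and the disks become disjointly embedded.

Let $N_i$ be the union of $S_i'\times D^2$ with tubular neighborhoods of the disks attached to it. These neighborhoods are $2$-handles, and they cancel the $1$-handles geometrically, whatever their framings. So the $N_i$ are disjoint $4$-balls, and $N_i$ meets the surfaces exactly in $S_i'$. Join the $N_i$ by $m-1$ thickened arcs that miss the surfaces, forming a single ball. The knots $\partial S_i'$ form a totally split link in its boundary. The closed complement of the ball is $P_c^\circ$, and the collars of the $S_i$ are the required annuli.
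\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
(1) $\Rightarrow$ (2): This follows from the theorems of Donaldson and Freedman.

(2) $\Rightarrow$ (3): Let $A_i$ be the annuli, running from $L$ to a totally split link $L'$ with exterior $E'$. They have normal bundles \cite[\S9.3]{FQ}; let $W$ be their exterior. As in Lemma \ref{lem:exterior}, $H_1(W)$ is free on the meridians. Trivialize each normal bundle so that it gives the zero-framing of $L'_i$. The resulting push-off of $L_i$ is nullhomologous in $W$, so the trivialization gives the zero-framing of $L_i$ as well.

Put $\partial_0W=E'\cup\bigcup_i(A_i\times S^1)$. Disjoint Seifert surfaces for $L'$ define a map $\partial_0W\to\bigvee_mS^1$ that is the projection to the $i$th circle on $A_i\times S^1$. Use it to attach $W$ to $\bigvee_mS^1$, call the result $Y$, and let $G=\pi_1(Y)$. The attaching map is an isomorphism on $H_0$ and $H_1$ and is onto on $H_2$. By excision the same is true of $W\to Y$. So the circles form a basis of $H_1(G)$. They normally generate $G$, since meridians normally generate $\pi_1(W)$, and $G$ is finitely presented.

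The map $W\to Y\to BG$ extends over the normal bundles to a map $P_b^\circ\to K_G$, which restricts to a marking of $L$. On the other boundary sphere it takes values in the contractible union of the attached disks, so it extends over $P_b$. It is onto on $H_2$ because both of the maps $H_2(W)\to H_2(Y)\to H_2(G)$ are onto.

(3) $\Rightarrow$ (4): Let $g\colon P_b\to K_G$ extend the marking and be onto on $H_2$. After a homotopy rel boundary, the preimage of the center of the $i$th disk is a framed surface $S_i$ bounded by $L_i$. We may assume that $g$ is the projection to that disk on $S_i\times D^2$, and that it maps the exterior $W$ into $BG$. The induced map $\phi\colon\pi_1(W)\to G$ satisfies (a). Each component of $S_i$ has a disjoint push-off, which is zero-framed along $L_i$. By \eqref{eq:lk} the class of each component has square zero, and so is zero by definiteness. Hence $H_2(W)\to H_2(P_b)$ is onto, and (b) holds. Now apply Lemmas \ref{lem:tube} and \ref{lem:cap}.

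(4) $\Rightarrow$ (5): We may assume that $b\geq1$. By Lemma \ref{lem:local} and \cite[Theorem 5.7]{CT}, tying certain local knots $K_i$ in $L$ makes it concordant to a ribbon link with generalized positive crossings added. Now tie the concordance inverses of the $K_i$ in both links. The first becomes concordant to $L$.

(5) $\Rightarrow$ (1): A ribbon link with generalized positive crossings added is $\geq_0$ the unlink. Apply Lemma \ref{lem:local}.
\end{proof}

We now take $G=F/F_q$, and let all weights be $1$. Hopf's formula and the Magnus expansion identify $H_2(G)=F_q/F_{q+1}$ with $\Lie_q$. We use the following theorem of Igusa and Orr \cite{IO} (see also \cite[\S2]{No}): \emph{if the Milnor's invariants of a link vanish in all lengths up to and including $2q$, then Orr's invariant $\theta_q$ vanishes.} In our terms, such a link has a marking with group $F/F_q$ that extends over $B^4$.

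\begin{thm}\label{thm:converse}
Suppose that the Milnor's invariants of $L$ of length less than $2q$ vanish, where $q\geq2$, and that $\mu_{2q}(L)=-\frac12N(J_1^2+\cdots+J_b^2)$, where $J_1,\dots,J_b$ generate $\Lie_q$. Then $L$ is $\geq_0$ a totally split link.
\end{thm}

As $b$ varies, the values allowed by Theorem \ref{thm:milnor} form an additive semigroup. The values covered by Theorem \ref{thm:converse} include a translate of this whole semigroup, since a basis of $\Lie_q$ can be appended to any list of $J_a$.

\begin{cor}\label{cor:SL}
Let $L$ be a $2$-component link with linking number zero and Sato-Levine invariant $\beta(L)=-\mubar_L(1122)\neq0$. Then $L$ is $\geq_0$ a split link if and only if $\beta(L)<0$.
\end{cor}

\begin{proof}
The invariants of length three vanish, and those of length four are determined by $\mubar_L(1122)$ \cite{Mi}. Explicitly, $\mu_4(L)=\frac12\beta(L)N([X_1,X_2]^2)$. Since $[X_1,X_2]$ generates $\Lie_2$, Theorems \ref{thm:milnor} and \ref{thm:converse} give the two implications.
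\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Choose $w_a\in F_q$ representing $J_a$. By the proof of Theorem \ref{thm:milnor}, the links $L$ and $L(w)$ have the same invariants in lengths up to $2q$. Let $\ell$ be a string link with closure $L$. Put $\ell'=\ell\cdot\ell(w)^{-1}$, where $\ell(w)^{-1}$ is the concordance inverse, and let $L'$ be the closure of $\ell'$. Milnor's invariants of string links are concordance invariants, and the first non-vanishing ones are additive and agree with those of the closure \cite{HL}. So the invariants of $L'$ vanish in lengths up to $2q$. Let $f\colon B^4\to K_G$ extend a marking of $L'$, where $G=F/F_q$.

The closure $L''$ of $\ell'\cdot\ell(w)$ is concordant to $L$. It is obtained from $L'$ by $(+1)$-surgery on an unlink whose components $\gamma_a$ represent the words $w_a$ in a set of meridians of $L'$. Since $w_a\in F_q$, each $f(\gamma_a)$ is nullhomotopic in $BG$. So $f$ extends, by maps into $BG$, over $(+1)$-framed handles attached to $B^4$ along the $\gamma_a$. This gives a map $P_b\to K_G$. Its restriction to the boundary is a marking of $L''$, since the $\gamma_a$ have linking number zero with the components of $L'$.

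Write $w_a$ as a product of commutators. As in Section \ref{sec:prelim}, this gives a closed surface representing $\pm e_a$, which maps into the union of the exterior of $L'$ and the $a$th handle. By Hopf's formula, its image in $H_2(G)=F_q/F_{q+1}$ is the word $w_a$ evaluated on conjugates of the $x_i$. Modulo $F_{q+1}$ this is $w_a$. So $e_a$ maps to $\pm J_a$, and the marking is positive. Theorem \ref{thm:char} finishes the proof.
\end{proof}

\section{The Conway polynomial of a $0$-positive link}\label{sec:conway}

We keep the sign convention of \cite{CT}. If $\Theta$ is a Seifert matrix of a connected Seifert surface for $L$, then
$$\nabla_L(z)=\det(x\Theta-x^{-1}\Theta^t),\qquad z=x-x^{-1}.$$
In this convention the positive Hopf link has polynomial $-z$.

\begin{thm}\label{thm:conway}
Let $m\geq2$, $b\geq0$, $k\geq0$ and $a\neq0$ be integers. The following are equivalent:
\begin{enumerate}
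\item $az^{m-1+2k}$ is the lowest term of $\nabla_L$ for an $m$-component link $L$ that is concordant to a totally split link in a simply-connected positive-definite manifold with $b_2=b$.
\item $k\geq m-1$, and $(-1)^{k+m-1}a=\det(B^tB)$ for some $b\times(m-1)$ integer matrix $B$.
\item $az^{m-1+2k}$ is the lowest term of $\nabla_L$ for an $m$-component link $L$ that is slice in $P_b$.
\end{enumerate}
\end{thm}

\begin{cor}[{\cite[Conjecture 6.3]{CT}}]
If $L\in\PZ$ has $m$ components and $\nabla_L(z)=z^{m-1}(a_kz^{2k}+\cdots)$ with $a_k\neq0$, then $(-1)^{k+m}a_k<0$. A link with $m\geq2$ that is both $0$-positive and $0$-negative has $\nabla_L=0$ if $m$ is even.
\end{cor}

\begin{proof}
The first statement is trivial for knots, and for $m\geq2$ it follows from $\det(B^tB)\geq0$. Taking the mirror image multiplies $\nabla_L$ by $(-1)^{m-1}$, which gives the second.
\end{proof}

\begin{ex}
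Lemma \ref{lem:gram} makes condition (2) explicit and turns it into a lower bound on $b$. If $\nabla_L\neq0$, then $b\geq m-1$, and equality forces $|a_k|$ to be a square. If $m=2$, then $|a_k|$ is a sum of $b$ squares. Thus $|a_k|$ is a square in the situation of \cite[Theorem 6.1]{CT}, while a $2$-component link with $|a_k|=7$ requires $b\geq4$.
\end{ex}

The inequality $k\geq m-1$ also follows from the vanishing of $\mubar(ij)$ and $\mubar(ijk)$; see \cite{Le2}. Our proof begins like Levine's proof that slice knots are algebraically slice. For Seifert forms of knots in this setting, compare \cite{CHH}.

\begin{proof}[Proof of Theorem \ref{thm:conway}]
Put $r=m-1$. The implication (3) $\Rightarrow$ (1) is clear.

(1) $\Rightarrow$ (2): By Lemma \ref{lem:local} we may assume that $L$ is slice in $V$, where $H_2(V)=\Z^b$ has the standard form. Let $\Sigma$ be a connected Seifert surface for $L$, of genus $g$. Cap it off with parallel copies of the slice disks to get $\widehat\Sigma\subset M$. By Lemma \ref{lem:exterior}, the map $M\to S^1$ defined by $\widehat\Sigma$ extends over $W$. So $\widehat\Sigma$ bounds a two-sided $3$-manifold $R\subset W$.

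The kernel of $H_1(\widehat\Sigma;\Z)\to H_1(R;\Q)$ is a Lagrangian direct summand. Extend a basis $u_1,\dots,u_g$ of it to a symplectic basis by classes $v_1,\dots,v_g$, and lift all of these to $\Sigma$. Together with $r$ boundary components $c_1,\dots,c_r$, they form a basis of $H_1(\Sigma)$. Each $c_i$ bounds a disk in $R$ that is nullhomologous in $V$. Each $u_i$ bounds a rational $2$-chain in $R$. Let $\Phi$ be the rational $b\times g$ matrix whose columns are the classes of these chains. A chain in $R$ is disjoint from the push-off of any other. So by \eqref{eq:lk}, after replacing the $v_i$ by their negatives if necessary, the Seifert matrix in the basis $(c,u,v)$ is
$$\Theta=\begin{pmatrix}0&0&A^t\\0&-\Phi^t\Phi&C+I\\A&C^t&S\end{pmatrix}$$
for integer matrices $A$, $C$ and $S=S^t$.

We work in the ring $\mathcal{O}\subset\Q(x)$ of functions with no pole at $x=1$. It is a discrete valuation ring with uniformizer $z$. Let $*$ denote transposition followed by $x\mapsto x^{-1}$, so that $z^*=-z$. The matrix $U=zC+xI$ is invertible over $\mathcal{O}$, and
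$$x\Theta-x^{-1}\Theta^t=\begin{pmatrix}0&0&zA^t\\0&-z\Phi^t\Phi&U\\zA&-U^*&zS\end{pmatrix}.$$
Let $T$ be the lower right $2g\times2g$ block. It has determinant $1$ at $x=1$. Put
$$\Psi=\Phi(U^*)^{-1},\qquad H=(I-z^2\Psi S\Psi^*)^{-1},$$
so that $H$ is a $b\times b$ matrix with $H(1)=I$. The equation $T(\xi,\zeta)=(0,y)$ says that $\zeta=z\Psi^*\Phi\xi$ and $\xi=(U^*)^{-1}(zS\zeta-y)$. Hence $\Phi\xi=-H\Psi y$ and $\zeta=-z\Psi^*H\Psi y$. So the lower right $g\times g$ block of $T^{-1}$ is $-z\Psi^*H\Psi$. Taking the Schur complement of $T$ gives
\begin{equation}\label{eq:schur}
\nabla_L=z^{3r}\det(T)\det(Y^*HY),\qquad\text{where }Y=\Psi A.
\end{equation}

Since $\nabla_L\neq0$, the $b\times r$ matrix $Y$ has rank $r$. By the Smith normal form over $\mathcal{O}$, we can write $Y=Y_0Y_1$, where $Y_1$ is an $r\times r$ matrix with determinant $z^d$ for some $d\geq0$, and the rational matrix $B=Y_0(1)$ has rank $r$. Then
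$$\det(Y^*HY)=(-1)^dz^{2d}\det(Y_0^*HY_0),$$
and the last factor takes the value $\det(B^tB)>0$ at $x=1$. By \eqref{eq:schur}, $k=r+d$ and $a=(-1)^d\det(B^tB)$. By Lemma \ref{lem:gram}, we may replace $B$ by an integer matrix.

(2) $\Rightarrow$ (3): Choose positive integers $n_1,\dots,n_r$ with sum $k$. Let $y_i=[x_m,[x_m,\dots,[x_m,x_i]\dots]]$, with $n_i$ copies of $x_m$. For $1\leq j\leq b$ put $w_j=\prod_{i=1}^ry_i^{B_{ji}}$. We compute the one-variable Alexander module of the link $L(w)$, which is slice in $P_b$. Homology will have coefficients in $\mathcal{R}=\Z[t^{\pm1}]$, with every meridian of the link acting by $t$.

Let $E_0$ be the exterior of the unlink, and let $E_1\subset E_0$ be the exterior of the curves $\gamma_j$. The module $H_1(E_0)$ is $\mathcal{R}^r$, with coordinates given by the Fox derivatives with respect to $x_1,\dots,x_r$. The derivative $\partial w_j/\partial x_i$ evaluates to $B_{ji}(t-1)^{n_i}$. So lifts of the $\gamma_j$ are given by the rows of $BD$, where $D$ is diagonal with entries $(t-1)^{n_i}$.

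The module $H_2(E_0)$ is free on lifts of the spheres that bound neighborhoods of the first $r$ spanning disks. Relative to the boundary, such a lift is $t-1$ times a lift of the disk. Fox derivatives count the equivariant intersections of a curve with these disks. So, up to units, the first map in the exact sequence
$$H_2(E_0)\to H_2(E_0,E_1)=\mathcal{R}^b\to H_1(E_1)\to H_1(E_0)=\mathcal{R}^r\to0$$
is given by the rows of $(t-1)\overline{D}B^t$, where the bar sends $t$ to $t^{-1}$. Split the last map, and add one relation for each surgery curve. We find that the Alexander module of $L(w)$ has the square presentation matrix
$$\begin{pmatrix}0&(t-1)\overline{D}B^t\\BD&Q(t)\end{pmatrix}.$$
Since $D$ vanishes at $t=1$, the matrix $Q(1)$ is the linking matrix of the framed curves $\gamma_j$, which is $I$. Up to a unit, the determinant is
$$(t-1)^{r+2k}\det\begin{pmatrix}0&B^t\\B&Q(t)\end{pmatrix},$$
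and the second factor is $\pm\det(B^tB)$ at $t=1$. With $t=x^2$, this determinant equals $\nabla_{L(w)}$ up to sign and a power of $x$. So the lowest term of $\nabla_{L(w)}$ is $\pm az^{r+2k}$. The sign is $+$ by the implication (1) $\Rightarrow$ (2).
\end{proof}

\appendix
\section{Some Gram determinants}\label{sec:gram}

This appendix supplies the arithmetic fact used in Section \ref{sec:conway}.

\begin{lem}\label{lem:gram}
Let $1\leq r\leq b$. Put $s=1$ if $b=r$, and $s=1+\max(r,b-r)$ otherwise. For a positive integer $n$ the following are equivalent:
\begin{enumerate}
\item $n=\det(B^tB)$ for a rational $b\times r$ matrix $B$.
\item $n$ is a sum of $s$ squares of integers.
\item $n=\det(B^tB)$ for an integer $b\times r$ matrix $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) $\Rightarrow$ (2): If $s\geq4$, this is Lagrange's four-square theorem. Suppose that $s\leq3$. By the Cauchy--Binet formula, $n$ is the sum of the squares of the $\binom br$ maximal minors of $B$. We have $\binom br=s$ unless $(r,b)=(2,4)$. In that case the minors satisfy $p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}=0$, so
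$$n=(p_{12}+p_{34})^2+(p_{13}-p_{24})^2+(p_{14}+p_{23})^2.$$
Thus $n$ is always a sum of $s$ rational squares. For $s\leq3$, an integer that is a sum of $s$ rational squares is a sum of $s$ integer squares, by the Davenport--Cassels lemma \cite[Appendix to Chapter IV]{Se}.

(2) $\Rightarrow$ (3): Write $n=|v|^2$ with $v\in\Z^s$. If $s=b-r+1$, let $B$ be the block sum of $I_{r-1}$ and the column $v$. Otherwise $s=r+1\leq b$. Write $v=ev_0$ with $v_0$ primitive and $e>0$. The lattice $v_0^\perp\subset\Z^{r+1}\subset\Z^b$ has rank $r$ and determinant $|v_0|^2$. Let the columns of $B$ be a basis of a sublattice of index $e$.

The implication (3) $\Rightarrow$ (1) is trivial.
\end{proof}

\end{document}
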